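# Persistent chaos in the wake-induced response of vibro-impacting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elastically mounted cylinder, coupled through its acceleration to a Van der Pol wake and obstructed by a rigid barrier, is analysed. Earlier simulations of this model, at reduced velocities up to 25, showed period-adding windows separated by bands of chaos. It is proved here that the windows disappear at large reduced velocity. Above a threshold, the locked-in response is chaotic for every barrier position from grazing up to any prescribed finite overlap. Its statistics are described by a single, exponentially mixing physical measure. Closed-form expressions are derived for the largest Lyapunov exponent, the impact rate and the distribution of impact speeds. Their errors are inversely proportional to the reduced velocity, uniformly in the barrier position. The equations and the discontinuity mapping are not truncated. The hypotheses are verified analytically for the calibrated wake parameters of the earlier studies.

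## 1 Introduction

Risers, moored bodies and heat exchanger tubes often vibrate in a current with little clearance from their neighbours. The resulting wear depends on how often they collide and at what speeds. For light structures, high flow speeds do not remove the problem. Govardhan and Williamson [1] found that, below a critical mass ratio, vortex-induced vibration (VIV) continues up to infinite reduced velocity $U_r$. Han *et al.* [2] observed the same under strong structural damping. The wake oscillator of Facchinetti *et al.* [3] reproduces this sustained lock-in.

Chawla *et al.* [4] added a rigid barrier to that model. For $12\le U_r\le25$ they computed period-adding cascades with chaotic bands, and estimated Lyapunov exponents using a higher-order discontinuity mapping [5]. Chawla, Seth and Pakrashi [6] found similar cascades for a compliant barrier, both numerically and in an electronic circuit. These studies do not prove that a chaotic attractor exists, and they leave the unbounded part of the lock-in range open.

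Much of the relevant theory is local to grazing. Nordmark [7] derived the square-root normal form. Chin *et al.* [8] and Nordmark [9] found that period adding gives way to chaos when the leading multiplier exceeds $2/3$. Fredriksson and Nordmark [10] gave sign conditions under which motion stays near a grazing orbit. Lamba and Budd [11] studied the scaling of Lyapunov exponents at such bifurcations. For the planar normal form, Li *et al.* [12] constructed a Sinai–Ruelle–Bowen measure and Miao *et al.* [13] proved that a chaotic attractor exists. For impacting flows, Kryzhevich [14] obtained horseshoes, which need not attract typical motions. Simpson *et al.* [15] showed that the normal form can miss attractors of the flow. Goodman and Simpson [16] recently observed window-free chaos in a linear impact oscillator and left its proof open.

This paper treats the full four-dimensional model of [4] at all sufficiently large $U_r$, without requiring the barrier to be near its grazing position. In this regime a weak spring carries the vibrating cylinder slowly towards the barrier, and one gentle impact throws it clear for many cycles. The next impact speed is set by the fractional part of this large number of cycles, which makes it very sensitive to the previous one.

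The proof adapts the variation estimates of Lasota and Yorke [17] and the transport and matching of densities on unstable curves [18, 19]. The free cycle is constructed by harmonic balance with error bounds, in the spirit of Mees and Bergen [20]. Its stability is obtained from the second compound equation, following Muldowney [21].

Section 2 describes the model. Section 3 states the main result and constructs the impact-to-impact map. Section 4 analyses its stability and statistics, and Sec. 5 concludes. The hypotheses are verified in Appendix A.

## 2 Problem definition and governing equations

For $y>\sigma$, the displacement $y$ and the wake variable $x$ obey [3, 4]
$$
\ddot y+\alpha\dot y+\delta^2y=Mx,\qquad \ddot x+\epsilon(x^2-1)\dot x+x=A\ddot y. \tag{1}
$$
Here $\delta=1/(S_tU_r)$, $\alpha=\alpha_0+2\xi\delta$ and $\alpha_0=\gamma/\mu$. At the barrier $y=\sigma$,
$$
\dot y_+=-r\dot y_-,\qquad \dot x_+=\dot x_-+\chi A(\dot y_+-\dot y_-), \tag{2}
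$$
with $0<r\le1$ and $0\le\chi\le1$. The law of [4] is $\chi=0$. The choice $\chi=1$ passes the impulse to the wake through the coupling term. Write $K=AM$ and $K_\chi=(1-\chi)K$.

**Table 1.** Parameter values used in [4].

| $S_t$ | $\xi$ | $\gamma$ | $\mu$ | $\epsilon$ | $A$ | $r$ |
|---|---|---|---|---|---|---|
| 0.2 | 0.0052 | 0.8 | 1.19381 | 0.3 | 12 | 0.8 |

These values give $\alpha_0\approx0.6701$. The reference lift coefficient $0.3$ of [3] gives $K\approx0.477$. The rounded value $M=0.05/\mu$, which matches the circuit of [6], gives $K\approx0.503$.

With $v=\dot y$ and $z=\dot x+\epsilon(x^3/3-x)-Av$, Eq. (1) becomes
$$
\dot y=v,\quad \dot v=-\delta^2y-\alpha v+Mx,\quad \dot x=z+Av-\epsilon(x^3/3-x),\quad \dot z=-x. \tag{3}
$$
An impact at speed $V$ adds $(1+r)V\mathbf j$ to $(y,v,x,z)$, where $\mathbf j=(0,1,0,-(1-\chi)A)$. The variable $Y=y+(v+Mz)/\alpha$ is slow. Between impacts and at an impact, respectively,
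$$
\dot Y=-\delta^2y/\alpha,\qquad Y_+-Y_-=(1+r)(1-K_\chi)V/\alpha. \tag{4}
$$

At $\delta=0$ the equations for $(v,x,z)$ do not contain $y$. Three properties of this smooth, barrier-free system are needed.

- **(H1)** The $(v,x,z)$ system has a cycle $\Gamma$ of period $T$ whose two nontrivial multipliers lie inside the unit circle.
- **(H2)** The corresponding displacement $y(t)$ attains its minimum once per period, at $t=0$, and $a=\ddot y(0)>0$.
- **(H3)** $K_\chi<1$, and $c_n>0$ for all $n\ge1$. Here $c_n$ is the $y$-component at time $nT$ of the variational solution along $\Gamma$ that starts from $\mathbf j$.

The displacement in (H2) is periodic by Eq. (4), and it is defined up to a constant. Condition (H3), which is of the type used in [10], says that a small kick raises every later minimum.

**Proposition 1.** *Conditions (H1)–(H3) hold for $\epsilon=0.3$, $0.67\le\alpha_0\le0.671$, $0.47\le K\le0.51$ and all $\chi\in[0,1]$. In particular, they hold for Table 1 with either value of $M$.*

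The proof is given in Appendix A.

## 3 Bifurcation analysis

For small $\delta>0$, the barrier-free system has a stable lock-in cycle near $\Gamma$, as shown below. Its lowest displacement $\sigma_g$ is the grazing position of the barrier. Define the overlap $d=\sigma-\sigma_g$, and set
$$
\kappa=\frac{\delta^2T}{\alpha_0},\qquad V_*=\sqrt{2a\kappa d},\qquad L=\frac{(1+r)(1-K_\chi)V_*}{\alpha_0d},
$$
$$
E(L)=\int_0^1\ln(1+L\sqrt\theta)\,d\theta=\Big(1-\frac1{L^2}\Big)\ln(1+L)+\frac1L-\frac12 .
$$
Let $\mathcal O$ be a small neighbourhood of the copy of $\Gamma$ whose lowest point is at $y=\sigma+\frac12$. Its size is independent of $\delta$ and $\sigma$.

**Theorem 2.** *Assume (H1)–(H3) and fix any $d_{\max}>0$. There are constants $U_*$ and $C$ such that the following hold for every $U_r\ge U_*$ and every $0<d\le d_{\max}$.*

*(a) Each motion starting in $\mathcal O$ has infinitely many impacts, at most one per cycle. They lie in a compact set $Q$ that the impact-to-impact map $P$ sends into itself. A periodic orbit through $Q$ with $n$ impacts, none of them grazing, has a Floquet multiplier of modulus at least $(C\delta)^{-n}>1$.*

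*(b) $P$ has a non-atomic invariant probability measure $\nu$, whose correlations for Lipschitz observables decay at least as fast as $(C\delta^{1/4})^n$. For Lebesgue almost every initial state in $Q$ or in $\mathcal O$, the impacts are asymptotically distributed according to $\nu$. In particular, no periodic orbit attracts a positive-measure set of these states.*

*(c) Successive impact speeds are asymptotically independent, with a linear density. For fixed Lipschitz functions $\varphi_0,\dots,\varphi_l$,*
$$
\int\prod_{i=0}^l\varphi_i(V_i/V_*)\,d\nu=\prod_{i=0}^l\int_0^1 2s\,\varphi_i(s)\,ds+O(\delta). \tag{5}
$$

*(d) For almost every such initial state, the mean time $\bar T$ between impacts and the largest Lyapunov exponent $\Lambda$ exist. They do not depend on the state, and*
$$
\bar T=\frac{\alpha_0E(L)}{\delta^2}\,(1+O(\delta)),\qquad
\Lambda=\frac{\delta^2}{\alpha_0}\left[\frac{\ln\frac{L}{2\kappa}+\frac12}{E(L)}-1\right](1+O(\delta))>0. \tag{6}
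$$
*All error terms are uniform in $d$.*

For a fixed overlap and $U_r\to\infty$, Eq. (6) reduces to
$$
\Lambda\sim\frac{3}{2(1+r)(1-K_\chi)}\sqrt{\frac{\alpha_0d}{2aT}}\;\frac{\ln U_r}{S_tU_r}.
$$

The proof occupies this section and the next. Throughout, $\delta$ is small. Constants are independent of $\delta$, $d$ and iteration numbers unless stated otherwise.

### 3.1 Motion without impact

Let $\Sigma$ be the section $v=0$ near the minimum of $\Gamma$, with coordinates $Y$ and $u=(x-x(0),z-z(0))$. At $\delta=0$ the barrier-free return map is $(Y,u)\mapsto(Y,\beta_0(u))$. The matrix $B=D\beta_0(0)$ has spectral radius less than one, and $y=Y+\ell u+\text{const}$ on $\Sigma$ for a linear form $\ell$.

The following standard result is used [22, 23]. In a smooth family of diffeomorphisms, a compact arc of fixed points with transverse multipliers inside the unit circle persists as a locally invariant curve with an invariant stable foliation. For small parameter values, both have any prescribed finite smoothness, jointly in the point and the parameter.

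Straightening the curve and the foliation changes coordinates by $O(\delta)$ in $C^5$. On any fixed bounded range of $Y$, the return map becomes $(f(Y),\beta(Y,u))$ with $\beta(Y,0)=0$. Integrating Eq. (4) over a cycle gives
$$
f(Y)=Y-\kappa(Y-Y_*)+O(\delta^3)\quad\text{in }C^5,
$$
for a constant $Y_*$. Thus $f$ has an attracting fixed point $Y_\delta$, which is the lock-in cycle. Its multiplier is $\lambda=1-\kappa+O(\delta^3)$.

The function $\psi=\lim\lambda^{-n}(f^n-Y_\delta)$ satisfies $\psi\circ f=\lambda\psi$. In the series $\ln\psi'=\sum_n\ln(f'\circ f^n/\lambda)$, the $n$th term is $O(\delta^3e^{-\kappa n/2})$ in $C^4$. Hence $\psi=Y-Y_\delta+O(\delta)$ in $C^5$.

The barrier meets $u=0$ at $\psi=d(1+O(\delta))$. From now on $d$ denotes this value of $\psi$, and $\kappa$ denotes $-\ln\lambda$. Both change by factors $1+O(\delta)$, which does not affect Eqs. (5) and (6). With $J=\psi-d$, the free map is exactly
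$$
F(J,u)=(\lambda J-\eta,\ \beta(J,u)),\qquad \eta=(1-\lambda)d=O(\delta^2), \tag{7}
$$
where $\beta(J,0)=0$ and $D\beta=(0,B)+O(|u|+\delta)$. By the implicit function theorem, $y-\sigma=(1+O(\delta))h$ on $\Sigma$, where
$$
h=J+g(u),\qquad g(0)=0,\qquad Dg=\ell+O(\delta).
$$

### 3.2 Impacts and the trapping region

Suppose that $|u|$ is small and $J\ge-O(\delta)$. By (H2), the free orbit can reach the barrier only in a short interval around its crossing of $\Sigma$, during which $y$ is convex. It does so exactly when $h\le0$.

For such a point $X\in\Sigma$, write $h=-\zeta^2$ with $\zeta\ge0$. Following Nordmark [7], flow back to the barrier, apply Eq. (2), and flow freely back to $\Sigma$. Call the resulting point $\Phi(\zeta,u)$. After the impact, the true motion follows the free orbit of this point.

Along the incoming orbit, $y-\sigma=-(1+O(\delta))\zeta^2+\frac12\tilde a(t,X)t^2$, with $\tilde a$ smooth and close to $a$. Taking square roots and applying the implicit function theorem shows that the impact time is smooth in $(\zeta,u)$. Thus $\Phi$ is uniformly bounded in $C^3$. For $\zeta,|u|=O(\delta)$,
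$$
V=\sqrt{2a}\,\zeta\,(1+O(\delta)),\qquad \Phi(\zeta,u)-X=\zeta\,[(k,b)+O(\delta)]. \tag{8}
$$
Here $(k,b)$ is the projection of $(1+r)\sqrt{2a}\,\mathbf j$ onto $\Sigma$ along the flow at $\delta=0$. This projection changes neither the $Y$-component nor the $y$-component. Equation (4) and (H3) therefore give
$$
k=\frac{(1+r)(1-K_\chi)\sqrt{2a}}{\alpha_0}>0,\qquad k+\ell B^nb=(1+r)\sqrt{2a}\,c_n>0. \tag{9}
$$

**Lemma 3.** *There are constants $\rho<1$ and $u_0>0$, and a sublinear function $p(u)\ge|u|/C$ with $p(b)<k$, such that the following hold when $p(u)\le u_0$.*

*(i) Both $p(\beta)$ and $-g(\beta)$ are at most $\rho\,p(u)$.*

*(ii) $DF$ preserves the cone $p(du)\le dJ$. The image of a vector in this cone has $dh\ge(\lambda-\rho)\,dJ$, where $dJ$ refers to the original vector.*

*Proof.* Choose a norm with $|B|<1$. For $|B|<\rho<1$ and $\iota>0$, set
$$
p(u)=\iota|u|+\sup_{n\ge1}\big(-\rho^{-n}\ell B^nu\big).
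$$
The supremum is nonnegative because its terms tend to zero. By construction, $p(Bu)\le\rho p(u)$ and $-\ell Bu\le\rho p(u)$. Equation (9) gives $\sup_n(-\ell B^nb)<k$, so $p(b)<k$ when $\rho$ is near one and $\iota$ is small. A slight increase of $\rho$ in the inequalities absorbs the nonlinear errors, which have relative size $O(u_0+\delta)$. ∎

Put $W=J+C_0\eta$, and define
$$
Z=\{p(u)\le\min(W,u_0),\ J\le1\},\qquad Q=\{X\in Z:\ -C_0\eta\le h\le0,\ W\le C_1\eta\}.
$$

**Lemma 4.** *For suitable $C_1\ge C_0\ge1$, each motion starting in $Q$ or in $Z\cap\{h>0\}$ makes all its later crossings in $Z$ and has a next impact, which lies in $Q$.*

*Proof.* Choose $C_g$ with $|g|\le C_gp$, and let $W_0=C_0\eta/(2+2C_g)$. On $Z$ one has $h\le(1+C_g)W-C_0\eta$. Hence $h>0$ implies $W\ge W_0$.

On $Q$, either $W\ge W_0$ or $\zeta^2\ge C_0\eta/2$. By Eq. (8) and $p(b)<k$, the map $\Phi$ sends $Q$ into $Z$ and raises $W$ by at least $k\zeta/2$. Since $\sqrt\eta\gg\eta$, every free step starts in $Z$ with $W\ge W_0$.

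Fix $C_0$ so that $(\lambda-\rho)W_0\ge\eta$ for all small $\delta$. After a free step, Lemma 3 gives
$$
W'\ge\lambda W-\eta\ge\rho W\ge p(u'),\qquad h'\ge(\lambda-\rho)W-(C_0+1)\eta\ge-C_0\eta .
$$
The new point is therefore in $Z$. If $h'\le0$, the second inequality forces $W=O(\eta)$, so the point is in $Q$ for a suitable $C_1$. Finally, free iteration drives $(J,u)$ to $(-d,0)$, so an impact must occur. ∎

The impact-to-impact map is thus $P=F^N\circ\Phi:Q\to Q$, where $N\ge1$ is the first iterate with $h\le0$. Every motion from $\mathcal O$ meets $\Sigma$ in $Z\cap\{h>0\}$. This proves the first two sentences of Theorem 2(a).

## 4 Stability analysis

On $Q$, use the scaled coordinates $\theta=\zeta^2/\eta\in[0,C_0]$ and $\hat u=u/\eta$. A *curve* is a graph $\hat u=G(\theta)$ in $Q$ over an interval, with $|G'|,|G''|\le C_2$. The constant $C_2$ is fixed in the next proof. Every horizontal slice of $Q$ is a curve, including the *axis* $\hat u=0$, $0\le\theta\le C_0$.

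Write $(J_+,u_+)=\Phi(\zeta,u)$ and $(J_n,u_n)=F^n(J_+,u_+)$, and let $h_n=J_n+g(u_n)$. The continuous flight length $\tau$ is defined by
$$
\tau=\kappa^{-1}\ln(1+J_+/d),\qquad\text{so that}\qquad J_n=d\,(e^{\kappa(\tau-n)}-1). \tag{10}
$$
Let $(\theta_1,\hat u_1)=P(\theta,\hat u)$, and fix $q\in(\rho,1)$.

**Lemma 5.** *The following hold along any curve $G$.*

*(i) $\tau$ increases with $\theta$. The supremum and the total variation of $d\theta/d\tau$ are $O(\delta)$.*

*(ii) Each value of $N$ is taken on an interval $I_N$ of $\tau$, with $I_N\subset[N-1-Cq^N,\,N+Cq^N]$.*

*(iii) On $I_N$, $d\theta_1/d\tau\le-1/C$ and $\theta_1=N-\tau+O(\kappa+q^N)$ in $C^2$. The image is a curve $G_N$ with $\|G_N\|_{C^2}\le Cq^N$.*

*(iv) Let $\tilde G$ be another curve on the same interval, with $\|G-\tilde G\|_{C^1}\le\varepsilon$. At equal $\theta$, $|h_n-\tilde h_n|\le C\eta\varepsilon$ for all $n$. Where $N=\tilde N$,*
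$$
|\theta_1-\tilde\theta_1|\le C\varepsilon,\qquad |\hat u_1-\tilde{\hat u}_1|\le Cq^N\varepsilon,\qquad d\tilde\theta_1/d\theta_1=1+O(\delta\varepsilon),
$$
*and the slopes at the two image points differ by $O(\delta q^N\varepsilon)$.*

*Proof.* Parametrise the curve by $\zeta$. Then $du/d\zeta=2\zeta G'$ and $d^2u/d\zeta^2=2G'+4\theta G''$. Its image under $\Phi$ has tangent $(k,b)+O(C_2\delta)$, which lies in the cone, and second derivative $O(1+C_2)$. By Eq. (10),
$$
\frac{d\theta}{d\tau}=\frac{2\kappa d}{\eta}\,\frac{\zeta\,(1+J_+/d)}{dJ_+/d\zeta}. \tag{11}
$$
This vanishes at $\zeta=0$. It is $O(\sqrt\eta+\eta/d)$, and its $\zeta$-derivative is $O(1+\sqrt\eta/d)$ on a range of length $O(\sqrt\eta)$. Since $\sqrt\eta+\eta/d=O(\delta)$, part (i) follows.

By Lemma 3, $dh_n/d\zeta\ge\lambda^n/C$ for all $n\ge1$. So $N$ is monotone along the curve, and its level sets are intervals. Since $J_N=O(\eta)$, Eq. (10) gives $|\tau-N|\le C$. Consequently $|u_+|\le CW_+\le C\eta Ne^{\kappa N}$.

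Because $\beta(J,0)=0$, both $\partial_J\beta$ and $\partial_J^2\beta$ are $O(|u|)$. Induction with the chain rule then gives, as functions of $(J_+,u_+)$,
$$
|u_n|\le C\rho^n|u_+|,\qquad |Du_n|+|D^2u_n|\le Cn^2\rho^n. \tag{12}
$$
Fixed powers of $N$ and of $e^{\kappa N}$ are absorbed by replacing $\rho^N$ with $Cq^N$. Thus $u_{N-1}$ and $u_N$ are $O(\eta q^N)$. For $N\ge2$, the inequalities $h_N\le0<h_{N-1}$ give (ii). For $N=1$, it follows from $|\tau-1|\le C$.

On $I_N$,
$$
\frac{d\zeta}{d\tau}\asymp\eta e^{\kappa N},\qquad \frac{d^2\zeta}{d\tau^2}=O\big(\kappa\eta e^{\kappa N}+(1+C_2)\eta^2e^{2\kappa N}\big).
$$
With Eq. (12), this shows that $u_N/\eta=O(q^N)$ in $C^2(I_N)$. The constant is independent of $C_2$ once $C_2\delta$ is small. The lower bound on $dh_N/d\zeta$ gives $d\theta_1/d\tau\le-1/C$. Moreover,
$$
\theta_1=\frac{1-e^{-\kappa(N-\tau)}}{1-e^{-\kappa}}-\frac{g(u_N)}{\eta}.
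$$
This proves the estimates in (iii). Choosing $C_2$ above their constant makes $G_N$ a curve.

In (iv), the two post-impact points differ by $O(\eta\varepsilon)$, and their $\zeta$-derivatives differ by $O(\delta\varepsilon)$. By Eqs. (7) and (12), $n$ free steps multiply these bounds by $O(\lambda^n)$ for $h_n$ and by $O(n^2\rho^n)$ for $u_n$. Dividing by $\eta$, or by $dh_N/d\zeta\ge\lambda^N/C$, gives the assertions. ∎

### 4.1 Floquet multipliers

Consider an orbit without grazing impacts. At its $j$th impact, take the frame formed by the tangent $(1,G')$ of an iterated curve and the two $\hat u$-directions. These frames and their inverses are uniformly bounded. Lemma 5 gives
$$
DP=\begin{pmatrix}\omega_j&O(1)\\0&O(q^{N_j})\end{pmatrix},\qquad |\omega_j|=\Big|\frac{d\theta_{j+1}}{d\tau}\Big|\,\frac{d\tau}{d\theta_j}\ge\frac1{C\delta}. \tag{13}
$$
In a product of such matrices, the off-diagonal block is bounded by $|\omega_0\cdots\omega_{n-1}|$ times a geometric series of ratio $O(\delta)$. Hence
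$$
\|DP^n\|\asymp|\omega_0\cdots\omega_{n-1}|\ge(C\delta)^{-n}. \tag{14}
$$
Around a periodic orbit, the eigenvalues of $DP^n$ are the nontrivial Floquet multipliers. The spectral radius formula completes the proof of Theorem 2(a).

### 4.2 Statistics of the impacts

A *pair* $(G,f)$ is a curve carrying a measure $f(\theta)\,d\theta$, where $f\ge0$ has bounded variation. Densities are extended by zero, so $\operatorname{Var}f$ includes the jumps at the ends and $\|f\|_1+\|f\|_\infty\le C\operatorname{Var}f$. Restriction to an interval does not increase $\operatorname{Var}f$. A *family* $\mathcal G$ is a finite collection of pairs, with mass $m=\sum\|f\|_1$ and variation $\mathcal V=\sum\operatorname{Var}f$.

One elementary estimate is used twice. If $\|H-\mathrm{id}\|_{C^1}\le\varepsilon$ on an interval carrying $f$, then
$$
\|H_*f-f\|_1\le\varepsilon\,(\|f\|_1+\operatorname{Var}f). \tag{15}
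$$
To see this, take a continuous $\varphi$ with $|\varphi|\le1$ and primitive $\Psi$. Write $\varphi\circ H-\varphi=(1-H')\,\varphi\circ H+(\Psi\circ H-\Psi)'$, multiply by $f$ and integrate by parts.

**Lemma 6.** *The image of $(G,f)$ under $P$ is a family $(G_N,f_N)$ with*
$$
\operatorname{Var}f_N\le C\delta\operatorname{Var}f,\qquad \sum_N\operatorname{Var}f_N\le C(\delta\operatorname{Var}f+\|f\|_1), \tag{16}
$$
$$
\Big\|\sum_Nf_N-\|f\|_1\mathbf 1_{[0,1]}\Big\|_1\le C\delta\operatorname{Var}f. \tag{17}
$$

*Proof.* For fixed parameters $N$ is bounded, so the family is finite. By Lemma 5(i), the density $\hat f$ of $\tau$ has $\operatorname{Var}\hat f\le C\delta\operatorname{Var}f$. By part (iii), $\operatorname{Var}f_N\le C\operatorname{Var}(\hat f\mathbf 1_{I_N})$. Since $I_N\subset[N-C,N+C]$, these last variations sum to at most $C(\operatorname{Var}\hat f+\|f\|_1)$. This gives Eq. (16).

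Now replace $\theta_1$ by $N-\tau$ on each $I_N$. By Eq. (15), the total change in $L^1$ is at most
$$
C\sum_N(\kappa+q^N)\operatorname{Var}(\hat f\mathbf 1_{I_N})\le C\delta\operatorname{Var}f.
$$
Next replace $N$ by $\lceil\tau\rceil$. By Lemma 5(ii), this costs at most $C\sum_Nq^N\|\hat f\|_\infty$. The resulting density on $[0,1]$ is $\sum_{n\in\mathbb Z}\hat f(n-\theta)$. It differs from $\|f\|_1$ by at most $\operatorname{Var}\hat f$. ∎

By Eq. (16), the variation of an iterated family stays bounded and is eventually at most $Cm$.

**Lemma 7.** *Let two families each have mass $m$, and let $\mathcal V$ be the sum of their variations. For every Lipschitz function $\varphi(\theta,\hat u)$,*
$$
\Big|\int\varphi\circ P^n\,d\mathcal G-\int\varphi\circ P^n\,d\tilde{\mathcal G}\Big|\le C(C\delta^{1/4})^n\sqrt{m\mathcal V}\,\|\varphi\|_{\rm Lip}.
$$

*Proof.* Normalise $\|\varphi\|_{\rm Lip}=\sup|\varphi|+\operatorname{Lip}\varphi=1$. Let $S_n$ be the least constant for which the left side is always at most $S_n\sqrt{m\mathcal V}$. Let $D_n$ be the least constant for which it is at most $D_n\sqrt\varepsilon\operatorname{Var}f$ for all pairs $(G,f)$, $(\tilde G,f)$ on a common interval with $\|G-\tilde G\|_{C^1}\le\varepsilon$. Then $S_0,D_0\le C$. It will be shown that
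$$
S_{n+1}\le C\sqrt\delta\,(S_n+D_n),\qquad D_{n+1}\le CS_n+C\delta D_n. \tag{18}
$$
The quantity $S_n+\delta^{1/4}D_n$ then shrinks by a factor $C\delta^{1/4}$ at each step, which proves the lemma.

*First inequality.* Apply $P$ once. If $\mathcal V\ge m/\delta$, Eq. (16) bounds the new variation by $C\delta\mathcal V$, and the claim follows.

If $\mathcal V<m/\delta$, move every image pair vertically to the axis. By Lemma 5(iii) and Eq. (16), the error is at most
$$
CD_n\,\delta\mathcal V\sum_Nq^{N/2}\le CD_n\sqrt{\delta m\mathcal V}.
$$
Each family is now a single density on the axis, with variation at most $Cm$. Remove the common part of the two densities. By Eq. (17), the remainders have equal mass at most $C\delta\mathcal V$, and their variation is still at most $Cm$. They contribute at most $CS_n\sqrt{\delta m\mathcal V}$.

*Second inequality.* Apply $P$ to $(G,f)$ and $(\tilde G,f)$. If $N<\tilde N$ at a point, then $h_N\le0<\tilde h_N$, so $\theta_1\le C\varepsilon$ by Lemma 5(iv). By Eq. (16) and symmetry, the points with $N\ne\tilde N$ carry mass at most $C\varepsilon\operatorname{Var}f$.

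On the interval where both return numbers equal $N$, push $f$ forward along each curve. Let $f_N^*$ be the minimum of the two resulting densities. By Eq. (15) and Lemma 5(iv), those densities differ in $L^1$ by at most $C\varepsilon\operatorname{Var}f_N$.

By Lemma 5(iii) and (iv), the two image curves are $Cq^N\varepsilon$-close in $C^1$ on their common interval. Since $\operatorname{Var}f_N^*\le C\delta\operatorname{Var}f$, the matched pairs $(G_N,f_N^*)$ and $(\tilde G_N,f_N^*)$ contribute at most $C\delta D_n\sqrt\varepsilon\operatorname{Var}f$ in total.

The unmatched densities $f_N-f_N^*$ and $\tilde f_N-f_N^*$ form two families. They have equal mass at most $C\varepsilon\operatorname{Var}f$, and variation at most $C\operatorname{Var}f$. They contribute at most $CS_n\sqrt\varepsilon\operatorname{Var}f$. ∎

*Proof of Theorem 2(b).* Apply Lemma 7 to a family of mass one and its image. The iterates converge weakly to a probability measure $\nu$ on $Q$, which does not depend on the family. By Lemma 6, the $\theta$-marginal of $\nu$ has a density $f_\nu$ with
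$$
f_\nu\le C,\qquad \|f_\nu-\mathbf 1_{[0,1]}\|_1\le C\delta. \tag{19}
$$
In particular, $\nu$ has no atoms.

For each $\varepsilon>0$, the discontinuities of $P$ lie in the open set where $|h_n|<\varepsilon\eta$ for some $1\le n\le N$. Along a curve, $dh_n/d\tau\ge\eta/C$ for $n\le N$. For fixed parameters, this set therefore has mass $O(\varepsilon)$ under all iterates of a family, and hence under $\nu$. So $P$ is continuous $\nu$-almost everywhere, and $\nu$ is invariant.

Multiplying the densities of $P^i_*\mathcal G$ by a positive Lipschitz function gives another family, with variation bounded uniformly in $i$. For Lipschitz $\varphi,\tilde\varphi$ with $\int\varphi\,d\nu=0$, Lemma 7 then gives
$$
\Big|\int(\tilde\varphi\circ P^i)(\varphi\circ P^{i+n})\,d\mathcal G\Big|\le C_{\mathcal G}\,(C\delta^{1/4})^n\,\|\varphi\|_{\rm Lip}\|\tilde\varphi\|_{\rm Lip}. \tag{20}
$$
Letting $i\to\infty$ gives the decay of correlations.

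With $\tilde\varphi=\varphi$, Eq. (20) shows that the average of $\varphi$ over $n$ impacts has second moment $O(1/n)$. Chebyshev's inequality and the Borel–Cantelli lemma give almost everywhere convergence along $n=j^2$, and hence along all $n$. Apply this to a countable dense set of observables on each horizontal slice of $Q$. By Fubini's theorem, almost every point of $Q$ is distributed according to $\nu$. The first-impact map from $\mathcal O$ to $Q$ is piecewise a submersion, so the same holds on $\mathcal O$. ∎

*Proof of Theorem 2(c).* By Eq. (8), $V/V_*=\sqrt\theta\,(1+O(\delta))$. By linearity the $\varphi_i$ may be taken positive. Start with a far iterate of a family of mass one. Multiply its densities by $\varphi_0(\sqrt\theta)$, which has bounded variation, and apply $P$. By Lemma 6, the variation stays bounded and the $\theta$-marginal is a multiple of $\mathbf 1_{[0,1]}$ up to $O(\delta)$. Repeating this for $\varphi_1,\dots,\varphi_l$ and passing to the limit $\nu$ gives Eq. (5). ∎

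### 4.3 Lyapunov exponents

The existence of the limits in Theorem 2(d) is established first, for fixed $\delta$ and $d$. By part (b), time averages converge almost everywhere for bounded observables that are continuous $\nu$-almost everywhere. The flight time is such an observable, so $\bar T$ exists.

By Eq. (11), $\ln|\omega_j|+\frac12\ln\theta_j$ is a bounded function of the impact point and the slope there. By Lemma 5(iv), the influence of an earlier slope decays by a factor $O(\delta)$ per impact. This quantity is therefore uniformly approximated by bounded, $\nu$-almost everywhere continuous functions of earlier impact points, and its averages converge.

For the unbounded term $\ln\theta_j$, truncate the logarithm at $\theta=\varepsilon$. The truncation has Lipschitz norm $O(1/\varepsilon)$. Its error in $L^2$ is $O(\sqrt\varepsilon)$, because the densities of $\theta_j$ are uniformly bounded. Taking $\varepsilon=2^{-n/4}$ in Eq. (20) shows that the correlations of $\ln\theta$ decay exponentially. Since $\ln\theta$ is bounded above, the preceding Borel–Cantelli argument again gives convergence of its averages. In particular, $\ln\theta_n=o(n)$.

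By Eq. (14), $n^{-1}\ln\|DP^n\|$ thus converges almost everywhere to a constant $\Lambda_P$. Just before an impact, the fundamental matrix of the flow is block triangular, with diagonal blocks $1$ and $DP^n$. Its off-diagonal block is the derivative of the elapsed time. The $j$th flight time has derivative $O(\theta_j^{-1/2})=O(|\omega_j|)$, so this block is $O(\|DP^n\|)$. The next saltation matrix and its inverse are $O(\theta_n^{-1/2})=e^{o(n)}$. Hence $\Lambda=\Lambda_P/\bar T$.

It remains to evaluate the two constants uniformly in $d$. Equation (8) gives $J_+/d=L\sqrt\theta\,(1+O(\delta))+O(\kappa)$. Put $\tau_0(\theta)=\kappa^{-1}\ln(1+L\sqrt\theta)$. Equations (10), (11) and Lemma 5 yield
$$
N=\tau_0(\theta)(1+O(\delta))+O(1),\qquad \ln|\omega|=\ln\tau_0'(\theta)+O(\delta+q^N). \tag{21}
$$

Each cycle lasts $T+O(\delta)$. By concavity, $\sup_{[0,C_0]}\tau_0\le C\int_0^1\tau_0$. Also $\int_0^1\tau_0=E(L)/\kappa\ge1/(C\delta)$. Equation (19) therefore gives $\bar T=(T/\kappa)E(L)(1+O(\delta))$, which is the first formula in Eq. (6).

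By Eq. (16), each value of $N$ has $\nu$-measure $O(\delta)$, so $\int q^Nd\nu=O(\delta)$. Furthermore, $\ln\tau_0'(\theta)-\ln\tau_0'(1)=O(1+|\ln\theta|)$ uniformly in $L$. Use the first bound in Eq. (19) on $\theta<\delta$, and the second elsewhere. This gives
$$
\Lambda_P=\int_0^1\ln\tau_0'\,d\theta+O\Big(\delta\ln\frac1\delta\Big)=\ln\frac{L}{2\kappa}+\frac12-E(L)+O\Big(\delta\ln\frac1\delta\Big).
$$
By Eq. (13), $\Lambda_P\ge\ln(1/C\delta)$, so the relative error is $O(\delta)$. Division by $\bar T$ completes the proof of Theorem 2. ∎

## 5 Conclusions

The wake-induced impact oscillator of [4], with its calibrated parameters, has been proved to be chaotic on an entire half-strip $U_r\ge U_*$, $0<\sigma-\sigma_g\le d_{\max}$ of the parameter plane. The period-adding windows of the locked-in response do not reach this region. The result holds whether or not the impulse is transmitted to the wake.

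Within the half-strip, Eqs. (5) and (6) give the impact statistics and the largest Lyapunov exponent without any simulation of the impacting system. Apart from the model parameters and the overlap, they require only the period $T$ and the acceleration $a$ of one smooth cycle.

The threshold $U_*$ has not been evaluated, and no claim is made about the cascades computed at $U_r\le25$. The theorem describes the attractor reached from lock-in. It does not exclude other attractors far from that motion.

## Appendix A Verification of the hypotheses

Notation in this appendix is local, and $\alpha=\alpha_0$. Multiply $x$, $z$ and $w=Av$ by $\sqrt\epsilon$, keeping their names. At $\delta=0$, Eq. (3) becomes
$$
\dot x=z+w+\epsilon x-x^3/3,\qquad \dot z=-x,\qquad \dot w=-\alpha w+Kx. \tag{A1}
$$

**Existence of the cycle.** Write periodic functions as $f=\operatorname{Re}\sum_{k\ge0}f_ke^{ik\phi}$, with $\phi=\omega t$. The norm $\|f\|=\sum|f_k|$ is submultiplicative. For odd harmonics, Eq. (A1) is equivalent to
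$$
[R(k\omega)-iS(k\omega)]\,x_k=(x^3/3)_k, \tag{A2}
$$
where
$$
R(\omega)=\epsilon+\frac{K\alpha}{\alpha^2+\omega^2},\qquad S(\omega)=\omega-\frac1\omega+\frac{K\omega}{\alpha^2+\omega^2}.
$$
The function $R$ decreases and $S$ increases.

Seek $x=\sqrt\Xi\,(\cos\phi+h)$, where $h$ contains only odd harmonics $k\ge3$. Put
$$
N=h^2\cos\phi+\frac{h^3}3,\qquad e=h_3+4N_1,\qquad D_k=\frac12-\frac{R(k\omega)-iS(k\omega)}{\Xi}.
$$
With $h_1=0$, Eq. (A2) becomes the fixed-point problem
$$
\omega=S^{-1}\Big(-\frac\Xi4\operatorname{Im}e\Big),\quad \Xi=\frac{4R(\omega)}{1+\operatorname{Re}e},\quad h_k=-\frac1{D_k}\Big(\frac{\mathbf 1_{k=3}}{12}+\frac{h_{k-2}+h_{k+2}}4+N_k\Big). \tag{A3}
$$
Consider the closed, bounded, convex set
$$
0.79\le\omega\le0.84,\qquad 2.2\le\Xi\le2.65,\qquad |h_5|\le0.028,\qquad \sum_{k\ge7}|h_k|\le0.018,
$$
$$
|h_3|\le0.11,\qquad \operatorname{Im}h_3\ge0.05,\qquad 99^\circ\le\arg h_3\le123^\circ .
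$$
On this set, $\|h\|\le0.156$, $\|h^3\|/3\le0.0013$ and $-0.06\le\operatorname{Re}h_3\le-0.0079$. The square $h^2$ has three parts:

- its mean, which is $\frac12\sum|h_k|^2\le0.00665$;
- difference frequencies, of total norm at most $\sum_{j<k}|h_jh_k|\le0.0058$;
- sum frequencies, which begin at the sixth harmonic and have total norm at most $0.0122$, of which at most $0.00605$ is in the sixth harmonic.

Multiplication by $\cos\phi$ splits each nonzero harmonic equally between its neighbours. Also $\operatorname{Re}(h^2\cos\phi)_1=2\langle h^2\cos^2\phi\rangle\ge0$, where $\langle\cdot\rangle$ denotes the mean. Hence
$$
-0.0652\le\operatorname{Re}e\le0.036,\qquad 0.033\le\operatorname{Im}e\le0.127,
$$
$$
|N_3|\le0.0042,\qquad |N_5|\le0.0073,\qquad \sum_{k\ge7}|N_k|\le0.0193 .
$$
For the stated parameter ranges, direct evaluation gives
$$
0.572\le R(\omega)\le0.619,\qquad 0.345\le R(3\omega)\le0.357,\qquad 2.13\le S(3\omega)\le2.313,
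$$
$$
S(0.79)<-0.1,\qquad S(0.84)>-0.01,\qquad S(5\omega)\ge3.8,\qquad S(7\omega)\ge5.4 .
$$

The right sides of Eq. (A3) can now be checked in turn.

- The value $-\Xi\operatorname{Im}e/4$ lies in $[-0.085,-0.018]$, so the new $\omega$ lies in $[0.79,0.84]$.
- The new $\Xi$ lies in $[2.288/1.036,\ 2.476/0.9348]\subset[2.2,2.65]$.
- One has $D_3\in[0.337,0.37]+i[0.8,1.052]$. Thus $0.868\le|D_3|\le1.116$ and $65.1^\circ\le\arg D_3\le72.3^\circ$. Since $|3h_5+12N_3|\le0.135<\sin7.8^\circ$, the new $h_3$ has modulus in $[0.064,0.109]$ and argument in $[99.9^\circ,122.7^\circ]$. Its imaginary part exceeds $0.05$.
- The new $|h_5|$ is at most $(2.65/3.8)(0.032+0.0073)<0.028$.
- The new tail is at most $(2.65/5.4)(0.016+0.0193)<0.018$.

The set is therefore mapped into itself. The map is continuous, and it is compact because $1/D_k\to0$ uniformly. Schauder's theorem gives a fixed point, and hence a cycle $\Gamma$ of period $T=2\pi/\omega\ge7.47$.

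Let $m=\langle x^2\rangle$, so that $\Xi/2\le m$ and $1.1\le m\le1.35$. Pairing Eq. (A2) with $x$ gives $\langle x^4\rangle/3\le R(\omega)m$. Since $R(\omega)\le1.036\,\Xi/4\le0.518\,m$,
$$
\langle x^4\rangle\le1.554\,m^2. \tag{A4}
$$

**Condition (H2).** From $w_k=Kx_k/(\alpha+ik\omega)$, the velocity is a positive multiple of $\cos(\phi-\phi_*)+\tilde h(\phi)$. Here $\phi_*=\arctan(\omega/\alpha)\in[49.6^\circ,51.5^\circ]$. Since $|\alpha+i\omega|/\omega\le1.313$ and $\sum|h_k|/k\le0.045$, one has $|\tilde h|\le0.06$ and $|\tilde h'|\le0.21$. The velocity thus has exactly two zeros per period, both simple. This proves (H2).

The minimum of $y$ occurs at a phase $\phi_0\in[-43.9^\circ,-35^\circ]$. At this phase, $h_3e^{3i\phi_0}$ has argument in $[-32.7^\circ,18^\circ]$, so its real part is at least $0.0538$. It follows that
$$
0.728\le x/\sqrt\Xi<1,\qquad 0<\omega z/\sqrt\Xi\le0.7385 .
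$$
As $w=0$ there, Eq. (A1) gives $\dot x/x=z/x+0.3-x^2/3$. This lies between $0.3-0.89$ and $1.285+0.3-0.388$. Therefore
$$
|\dot x/x|\le1.2\quad\text{at the minimum of }y. \tag{A5}
$$

**Condition (H1).** Let $(x_i,z_i,w_i)$, $i=1,2$, be two variational solutions along $\Gamma$. Write $x\wedge z=x_1z_2-x_2z_1$, and similarly for the other components. Put
$$
p=x\wedge z,\qquad q=x\wedge(w+Kz),\qquad s=z\wedge w,\qquad g=x^2-\epsilon .
$$
Differentiation gives the second compound system
$$
\dot p=-gp-s,\qquad \dot q=-(g+\alpha)q+\alpha Kp+(1-K)s,\qquad \dot s=-q-\alpha s .
$$
Define
$$
\mathcal E=q^2+(1-K)s^2+0.2\,p^2,\qquad \vartheta=\tfrac12\Big[1.135-x^2+\sqrt{(x^2-1.135)^2+0.412}\Big].
$$
Then $\vartheta>0$ and $\vartheta(\vartheta+x^2-1.135)=0.103$. The sum $\vartheta+x^2$ increases with $x^2$ and exceeds $1.2$ at $x=0$, so $\vartheta+g\ge0.9$. Now
$$
(\vartheta-\alpha)\mathcal E-\tfrac12\dot{\mathcal E}=(\vartheta+g)q^2-\alpha Kpq+(1-K)\vartheta s^2+0.2\,ps+0.2(\vartheta+g-\alpha)p^2 .
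$$
Minimising over $q$ and $s$ bounds the right side below by
$$
0.2\,p^2\Big[\vartheta+x^2-0.3-\alpha-\frac{(\alpha K)^2}{0.72}-\frac{0.05}{(1-K)\vartheta}\Big]\ge0.2\,p^2\Big[\vartheta+x^2-1.135-\frac{0.103}{\vartheta}\Big]=0 .
$$
By the Cauchy–Schwarz inequality and Eq. (A4),
$$
\langle\vartheta\rangle\le\tfrac12\Big[1.135-m+\sqrt{(m-1.135)^2+0.554\,m^2+0.412}\Big].
$$
This bound is convex in $m$. It is below $0.54$ at $m=1.1$ and below $0.50$ at $m=1.35$. Hence $\langle\vartheta\rangle-\alpha\le-0.13$, and
$$
\mathcal E(t+T)\le e^{-0.26\,T}\mathcal E(t)\le0.144\,\mathcal E(t). \tag{A6}
$$
The multipliers of the compound system are the pairwise products of those of $\Gamma$, one of which equals $1$. Both nontrivial multipliers of $\Gamma$ therefore have modulus at most $0.38$. This proves (H1).

**Condition (H3).** Place $t=0$ at the minimum of $y$. Let the first variational solution start from the normalised kick $(0,-(1-\chi),1)$, and let the second be $(\dot x,\dot z,\dot w)$. Initially,
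$$
p=(1-\chi)\dot x,\qquad q=-(1-K_\chi)\dot x,\qquad s=(1-K_\chi)x .
$$
Since $(1-\chi)/(1-K_\chi)\le1/(1-K)$, Eq. (A5) gives
$$
\frac{\mathcal E(0)}{(1-K)s(0)^2}\le1+\frac{1.44}{0.49}\Big(1+\frac{0.2}{0.49^2}\Big)<6.39 .
$$
As $6.39\times0.144<1$, Eq. (A6) implies $|s(nT)|<s(0)$ for all $n\ge1$.

At each time $nT$ one has $w=0$, so $s=(w_1+Kz_1)\,x(0)$. Conservation of $Y$ at $\delta=0$ then yields
$$
c_n=\frac{1-K_\chi}{\alpha}\Big(1-\frac{s(nT)}{s(0)}\Big)>0 .
$$
This proves (H3) and completes the proof of Proposition 1. ∎
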